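\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MF}{\mathcal{MF}}
\DeclareMathOperator{\hor}{hor}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\im}{Im}

\title{Commutator lengths of Dehn twists without gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the commutator lengths of products of commuting right-handed Dehn
twists by counting double zeros of quadratic differentials. This replaces the
Seiberg--Witten theory behind a theorem of Kotschick, improves its growth
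rate, and corrects its additive constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, and $c(g)$ the least number of commutators with
product\footnote{If there is no such product, then $c(g)=\infty$.} $g\in G$.
A product of $c$ commutators describes a flat $G$-bundle over a surface of
genus $c$ with one boundary component. Thus upper bounds for characteristic
numbers in terms of the genus give lower bounds for $c(g)$. The model is the
inequality of Milnor~\cite{Mil} and Wood~\cite{W}: one cuts the base open to a
polygon, and shows that each pair of sides contributes a bounded amount to a
winding number.

Now let $G=\Gamma_h$ be the mapping class group of a closed oriented surface
$\Sigma$ of genus $h\geq 2$, and $g$ a product of $k\geq1$ right-handed Dehn
twists along disjoint essential curves. The main theorem of
Kotschick~\cite{K}, extending~\cite{EK,Kork,BK}, asserts that
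\begin{equation}\label{e:old}
c(g^n)\geq 1+\frac{nk}{6(3h-1)} \ .
\end{equation}
Its proof combines a count of Betti numbers of a Lefschetz fibration with a
lower bound for the signature. The count is elementary. The signature bound,
see~\cite{K1,Li,BK}, needs a symplectic structure on the total space, and
Taubes's construction~\cite{T} of pseudo-holomorphic curves from solutions of
the Seiberg--Witten equations. Bestvina--Bromberg--Fujiwara~\cite{BBF} later
proved linear growth of $c(g^n)$ without gauge theory, but not with this
explicit rate.

In this paper we prove a stronger signature bound by an argument of
Milnor--Wood type, which uses four classical facts about measured foliations
on $\Sigma$. It comes down to the observation that a loop in
$\C\setminus\{0\}$ which crosses the real axis only twice, one crossing being
upwards at a positive number, has winding number $0$ or $1$. The outcome is
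\begin{equation}\label{e:new}
c(g^n)\geq 1+\frac{3(nk-6r)}{46h-10} \ ,
\end{equation}
where $r$ is the dimension of the span of the curves in $H_1(\Sigma;\R)$. The
growth rate is larger than that in~\eqref{e:old} for every $h\geq2$.

The term involving $r$ cannot be omitted, because \emph{\eqref{e:old} is false
as stated}. A fibration found by Castorena--Mendes Lopes--Pirola~\cite{CMP}
has $h=9$, $k=4$ and $c(g)=1$, see Example~\ref{ex:CMP}. The last step of the
proof in~\cite{K} discards a constant by passing to coverings of the base, but
this constant comes from the singular fiber and is multiplied by the degree of
the covering. What that argument gives is
\begin{equation}\label{e:corr}
nk\leq 6(3h-1)(c(g^n)-1)+6r \ .
\end{equation}
Our inequality~\eqref{e:new} implies~\eqref{e:corr} in all cases, and hence
the bounds on stable lengths in~\cite{K}. It also implies~\eqref{e:old} itself
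whenever $r=0$, or $n\geq 68$, or $c(g^n)\geq 6$. We do not determine exactly
which of the remaining cases violate~\eqref{e:old}.

Section~\ref{s:quad} defines a winding number for loops of quadratic
differentials and proves a positivity property for it. The final section
deduces~\eqref{e:new}.

\section{Quadratic differentials}\label{s:quad}

Let $\Q$ be the vector bundle of holomorphic quadratic differentials over the
Teichm\"uller space $\T$ of $\Sigma$. Both spaces are contractible, and $\Q$
has complex dimension $d=6h-6$. Let $\Q^\circ\subset\Q$ consist of the
differentials with only simple zeros.

A differential $q\neq0$ defines a singular flat metric, with charts
$\int\sqrt q$ on which $SL(2,\R)$ acts. A saddle connection is a straight
segment between zeros with no zero in its interior, and its period is the
integral of $\pm\sqrt q$ along it. Let $\MF$ be the space of non-zero measured
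foliations up to isotopy and Whitehead moves, with intersection number $i$.
The horizontal foliation $\hor(q)\in\MF$ is defined by $\vert\im\sqrt q\vert$,
and the vertical one is $\ver(q)=\hor(-q)$. We shall use the following facts.
\begin{enumerate}
\item[(F1)] The projection to $\T$ and the map $\hor$ give a homeomorphism
from the complement of the zero section in $\Q$ to $\T\times\MF$
(Hubbard--Masur~\cite{HM}).
\item[(F2)] Say that $x,y\in\MF$ fill if $i(x,z)+i(y,z)>0$ for all $z\in\MF$.
Then there is a unique $q(x,y)\in\Q$ with vertical foliation $x$ and
horizontal foliation $y$, and it depends continuously on $(x,y)$
(Gardiner--Masur~\cite{GM}).
\item[(F3)] A stratum of differentials with $\nu$ distinct zeros of given
orders has complex dimension $2h-2+\nu$, or $2h-1+\nu$ if it consists of
squares of Abelian differentials. Locally it is obtained by deforming a
triangulation by saddle connections, affinely on each triangle. The periods of
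suitable edges are coordinates, and all other periods are rational linear
combinations of these (see~\cite{V,MS}).
\item[(F4)] For almost every $q\in\Q^\circ$ the foliation $y=\hor(q)$ is
minimal and uniquely ergodic, and $i(y,z)=0$ only if $z$ is a multiple of $y$
(Masur~\cite{Mas}, Rees~\cite{R}).
\end{enumerate}

\subsection{Generic foliations}

For $y=\hor(q)$ let $A(y)\subset\R$ be the rational span of the imaginary
parts of the periods. It is spanned by the integrals, along paths between
singularities, of the closed form $\pm\im\sqrt q$ defining the foliation.
Collapsing a horizontal saddle connection does not change this span, so $A(y)$
depends only on $y\in\MF$. Note that it is countable.

\begin{lem}\label{l:rank}
If $q\neq0$ has a multiple zero, then $\dim A(\hor(q))\leq d-1$. In the case
of equality $q$ has only simple and double zeros, and no horizontal saddle
connection.
\end{lem}
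\begin{proof}
By (F3), $\dim A(\hor(q))$ is at most the dimension of the stratum. It is
smaller if there is a horizontal saddle connection, as this gives a
non-trivial rational relation between the imaginary parts of the coordinates.
If $q$ is not a square, then $\nu\leq 4h-5$ and the stratum has dimension at
most $d-1$. If $q$ is a square, then $\nu\leq 2h-2$ and the dimension is at
most $4h-3\leq d-1$. In both cases a zero of order at least three makes the
bound on $\nu$ strict.
\end{proof}

Call $y$ \emph{generic} if $\dim A(y)=d$ and $y$ has the property in (F4).
This holds for the horizontal foliation of almost every $q\in\Q^\circ$, and is
invariant under scaling and under $\Gamma_h$. A generic $y$ fills with every
foliation that is not a multiple of it. By (F1) and Lemma~\ref{l:rank}, the
sets $\{\hor=y\}$ and $\{\ver=y\}$ are then contractible subsets of
$\Q^\circ$.

\subsection{Winding numbers}

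Given a loop $\lambda$ in $\Q^\circ$, extend it to a map of the disk to $\Q$.
This gives a family of Riemann surfaces over the disk with a section $q$ of
$K^{\otimes 2}$, where $K$ is the cotangent bundle along the fibers. Let
$\nabla q$ be the $(1,0)$-derivative of $q$ along the fibers with respect to
any connection. The section $(q,\nabla q)$ of
$K^{\otimes2}\oplus K^{\otimes3}$ vanishes exactly at the multiple zeros, so
it has no zeros over the boundary. We define $w(\lambda)$ to be its relative
Euler number.\footnote{This is the linking number of $\lambda$ with the
divisor $\Q\setminus\Q^\circ$. The class of that divisor was computed by
Korotkin--Zograf~\cite{KZ}; see also~\cite{KSZ}. Formulae~\eqref{e:rot}
and~\eqref{e:euler} below are topological versions of their result.}

As $\Q$ is contractible, $w(\lambda)$ is independent of the choices. It is
additive, $\Gamma_h$-invariant, and invariant under homotopies in $\Q^\circ$.
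For $q\in\Q^\circ$ we have
\begin{equation}\label{e:rot}
w(e^{it}q,\ 0\leq t\leq 2\pi)=10(h-1) \ .
\end{equation}
Indeed, over the disk $\{\zeta q:\vert\zeta\vert\leq1\}$ the section is
$\zeta\cdot(q,\nabla q)$. Its Euler number is the degree on $\Sigma$ of a
complement to the trivial line bundle spanned by $(q,\nabla q)$, which is
$5(2h-2)$.

\subsection{Positive loops}

\begin{defn}
A path in $\Q^\circ$ is \emph{neutral} if its horizontal foliations are all
multiples of one generic foliation. A \emph{turn} is a path $M_tq$,
$0\leq t\leq1$, in $\Q^\circ$ whose endpoints have generic horizontal
foliations, where for some $\theta>0$
$$
M_t=\begin{pmatrix}\cos\theta t&-\sin\theta t\\
\sin\theta t&\cos\theta t\end{pmatrix}
\qquad\text{or}\qquad
M_t=\begin{pmatrix}1&0\\ \theta t&1\end{pmatrix} \ .
$$
A loop is \emph{positive} if it is a finite concatenation of neutral paths
and turns.
\end{defn}

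\begin{prop}\label{p:pos}
Every positive loop $\lambda$ satisfies $w(\lambda)\geq0$.
\end{prop}
\begin{proof}
\emph{General position.} Write $y_t=\hor(\lambda(t))$. After a small homotopy
of the turns relative to their endpoints, we may assume:
\begin{enumerate}
\item[(a)] during a turn, whenever a saddle connection is horizontal, the
argument of its period has positive derivative;
\item[(b)] $\dim A(y_t)\geq d-1$ for all $t$.
\end{enumerate}
To see this, replace $M_tq$ by $M_t(q+t(1-t)v)$, where $v\in\C^d$ is small and
the sum is taken in period coordinates. The deformation $q+t(1-t)v$ is affine
on each of finitely many triangles, so the periods $p$ of its saddle
connections satisfy $\vert p'\vert\leq C\vert v\vert\vert p\vert$ with a
uniform $C$. Hence the derivative in (a) is $\theta+O(\vert v\vert)>0$. If (b)
fails at some $t\in(0,1)$, then the imaginary parts of the coordinates satisfy
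two independent rational relations. For given relations and given $t$, this
confines $v$ to an affine subspace of real codimension two. There are
countably many relations and one parameter $t$, so (b) holds for almost every
$v$.

\emph{A homotopy to a trivial loop.} Choose a generic foliation $x$ which is
not a multiple of any $y_t$. This is possible because, by (F3), the equation
$A(x)=\rho A(y_t)$ confines the imaginary period coordinates of $x$ to
countably many surfaces in $\R^d$, smoothly parametrized by $(\rho,t)$. By
(F2) we have a loop $\mu(t)=q(x,y_t)$. It lies in the contractible subset
$\{\ver=x\}$ of $\Q^\circ$, so $w(\mu)=0$. By (F1) and the contractibility of
$\T$ there is a homotopy $H\colon[0,1]\times S^1\to\Q$ with
$$
H(0,t)=\lambda(t) \ ,\qquad H(1,t)=\mu(t) \ ,\qquad \hor(H(s,t))=y_t \ .
$$
Orient the annulus so that $t$ increases along its boundary component $s=0$.
Then $w(\lambda)$ is the relative Euler number of $(q,\nabla q)$ over the
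annulus. Let $Z\subset S^1$ be the compact set of $t$ for which some $H(s,t)$
has a multiple zero. It suffices to show that each $t_0\in Z$ is isolated, and
that a thin rectangle $R=[0,1]\times[t_0-\eta,t_0+\eta]$ contributes
non-negatively.

\emph{Periods near $t_0$.} By Lemma~\ref{l:rank} and (b), $t_0$ is interior to
a turn, and $y_{t_0}$ has a representative with only three- and four-pronged
singularities and no saddle connection along its leaves. Starting from it,
Whitehead moves can only split four-pronged singularities into pairs of
three-pronged ones, or undo such splittings. So in every $H(s,t_0)$ the
multiple zeros and horizontal saddle connections form a fixed number $l$ of
disjoint \emph{clusters}, each of which is either a double zero or a segment
joining two simple zeros.

Surround a cluster of $H(s_0,t_0)$ by a closed disk $U$ containing no other
zeros. Every nearby $q$ has two zeros in $U$, counted with multiplicity, and
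we set
$$
P(q)=\frac12\oint_{\partial U}\sqrt q \ .
$$
This is holomorphic in $q$ once a sign is chosen. It vanishes if the two zeros
coincide. Otherwise it is the period of a saddle connection joining them in
$U$: a segment persists under small deformations, and two zeros arising from a
double zero are joined by their shortest path. Thus $\im P(H(s,t))$ is a
continuous function of $s$ with values in the countable set $A(y_t)$, and so
\emph{it is locally independent of $s$}.

In particular, $U$ contains a cluster of $H(s,t_0)$ for all $s$ near $s_0$.
We can therefore follow the clusters from $s=0$ to $s=1$. For small $\eta$ we
obtain continuous functions $P_1,\ldots,P_l\colon R\to\C$, with imaginary
parts independent of $s$, such that $H(s,t)$ has a multiple zero exactly when
some $P_j(s,t)$ vanishes.

The contribution of $R$ is the sum of the winding numbers of the $P_j$ along
$\partial R$. Indeed, near a double zero the Weierstrass preparation theorem
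and a translation of $z$ give $q=(z^2-\varepsilon)u(z)\,dz^2$, with
$\varepsilon$ and $u\neq0$ depending holomorphically on $q$. Then
$(q,\nabla q)$ is an invertible complex matrix times $(\varepsilon,z)$, and
$$
P=\pm\,\varepsilon\int_{-1}^1
\sqrt{(\xi^2-1)\,u(\xi\sqrt\varepsilon)}\;d\xi
$$
is $\varepsilon$ times a non-vanishing function. As $K^{\otimes2}$ has no base
points, $\varepsilon$ is a submersion. After a small perturbation of $H$ in
the interior of $R$, the zeros of $(q,\nabla q)$ are therefore non-degenerate,
and correspond, with their signs, to the zeros of the $P_j$.

\emph{The sign.} The numbers $P_j(0,t_0)$ and $P_j(1,t_0)$ are real and
non-zero. Choose the sign of $P_j$ so that $P_j(0,t_0)>0$. By (a), for small
$\eta$ the function $\im P_j(s,t)=\im P_j(0,t)$ has the sign of $t-t_0$. Hence
$t_0$ is isolated in $Z$. Moreover, $P_j(\partial R)$ crosses the real axis
exactly twice: upwards at $P_j(0,t_0)>0$, and downwards at $P_j(1,t_0)$. Its
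winding number is $0$ if $P_j(1,t_0)>0$, and $1$ if $P_j(1,t_0)<0$.
\end{proof}

\section{Mapping class groups}\label{s:map}

We refer to~\cite{GS} for Lefschetz fibrations. Their critical points have
the oriented local model $(z_1,z_2)\mapsto z_1z_2$, whose monodromy is a
right-handed Dehn twist. For fiber genus $h\geq2$ a Lefschetz fibration is
determined by its monodromy~\cite{Mat}. The next proposition takes the place
of gauge theory.

\begin{prop}\label{p:sign}
Let $\pi\colon X\to B$ be a Lefschetz fibration of fiber genus $h\geq2$ over a
closed oriented surface of genus $b$, with $m$ critical points and essential
vanishing cycles. Then
$$
3\sigma(X)+2m\geq-\frac{10}{3}(h-1)\,b \ .
$$
\end{prop}
\begin{proof}
We may assume that the critical values are distinct. Give $X$ an almost
complex structure compatible with $\pi$, and let
$K=K_X\otimes\pi^*K_B^{-1}$. This is the cotangent bundle along the fibers,
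extended over the critical points by the generator $dz_1/z_1=-dz_2/z_2$. From
$K_X^2=2\chi(X)+3\sigma(X)$ and $\chi(X)=4(h-1)(b-1)+m$ we get
$K^2=K_X^2-8(h-1)(b-1)=3\sigma(X)+2m$. Thus
\begin{equation}\label{e:euler}
c_2(K^{\otimes2}\oplus K^{\otimes3})=6\,(3\sigma(X)+2m) \ .
\end{equation}

Remove from $B$ small disks around the critical values. Cut the rest open to a
polygon, along $2b$ loops at a base point and $m$ arcs from the base point to
the disks. We put a complex structure and a quadratic differential on each
fiber, starting over the base point with some $q_0$ for which $y=\hor(q_0)$ is
generic. All the neutral paths we need exist by (F1).

\emph{The loops.} Over a loop with monodromy $f$ we need a path $\alpha_f$
from $q_0$ to $fq_0$. If $fy$ is not a multiple of $y$, let $q=q(fy,y)$, so
that $\hor(-q)=fy$. Take for $\alpha_f$ a neutral path from $q_0$ to $q$,
followed by the turn $e^{it}q$, $0\leq t\leq\pi$, and a neutral path from $-q$
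to $fq_0$. Let $\beta_f$ be the path from $fq_0$ back to $q_0$ which retraces
the two neutral paths, but between them continues the turn through
$\pi\leq t\leq2\pi$. If $fy$ is a multiple of $y$, take $\alpha_f$ neutral and
$\beta_f=\alpha_f^{-1}$. In either case~\eqref{e:rot} shows that
\begin{equation}\label{e:side}
w(\alpha_f\beta_f)\leq10(h-1) \ .
\end{equation}

\emph{The arcs and disks.} Over an arc with vanishing cycle $a$ take a neutral
path from $q_0$ to $q(a,y)$. Here we regard the essential curve $a$ as an
element of $\MF$. The complement of the singular vertical leaves of $q(a,y)$
is a single cylinder with core $a$. We write it as
$$
\{z_1z_2=\tau_0,\ \vert z_1\vert<1,\ \vert z_2\vert<1\} \ ,\qquad
0<\tau_0<1 \ ,
$$
so that the differential is a positive multiple of $(dz_1/z_1)^2$. Replace
$\tau_0$ by a complex parameter $\tau$ with $\vert\tau\vert\leq\tau_0$, keeping
the gluing along $\vert z_1\vert=1$ and $\vert z_2\vert=1$ and the formula for
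the differential. This gives the required Lefschetz fibration over the disk,
with a section $q$ of $K^{\otimes2}$ that has simple zeros on each fiber and
does not vanish at the node. Cutting off $\nabla q$ near the node, we get a
section $(q,\nabla q)$ without zeros over the disk.

The boundary of the polygon runs clockwise around this disk, along
$\tau=\tau_0e^{-2\pi it}$. In the flat coordinate $\log z_1$, a segment
crossing the cylinder from $z_2=1$ to $z_1=1$ is the vector
$-\log\tau=\vert\log\tau_0\vert+2\pi it$. So this path is a shear with
$\theta=2\pi/\vert\log\tau_0\vert>0$. Its endpoints differ by a Dehn twist, so
both have generic horizontal foliations, and it is a turn. This is where the
chirality of the twists is used.

\emph{The polygon.} Marking the fibers over the polygon, we have defined on
its boundary a loop $\lambda$ in $\Q^\circ$. Extend it to a map of the polygon
to $\Q$. After smoothing, we have a Lefschetz fibration with the given
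monodromy, that is $X$, with a section of
$K^{\otimes2}\oplus K^{\otimes3}$ whose zeros all lie over the interior of the
polygon. Thus $w(\lambda)$ equals~\eqref{e:euler}.

Each of the $2b$ loops occurs twice in $\lambda$, as a translate of
$\alpha_f$ and as a translate of $\alpha_f^{-1}$. Replacing each
$\alpha_f^{-1}$ by $\beta_f$ makes $\lambda$ positive, and each replacement
adds $w(\alpha_f\beta_f)$ to the winding number. Proposition~\ref{p:pos}
and~\eqref{e:side} now give
\[
0\leq 6\,(3\sigma(X)+2m)+2b\cdot10(h-1) \ . \qedhere
\]
\end{proof}

What remains is the count of Betti numbers from Endo--Kotschick~\cite{EK},
Korkmaz~\cite{Kork} and Braungardt--Kotschick~\cite{BK}, which we give in
full.

\begin{thm}\label{t:main}
Let $h\geq2$, and let $g\in\Gamma_h$ be a product of $k\geq1$ right-handed
Dehn twists along disjoint essential curves, spanning a subspace of dimension
$r$ in $H_1(\Sigma;\R)$. Then for all $n\geq1$
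$$
c(g^n)\geq 1+\frac{3(nk-6r)}{46h-10} \ .
$$
\end{thm}
\begin{proof}
Put $m=nk$ and $c=c(g^n)$. We may assume that $c$ is finite, and $c\geq1$
because $g^n\neq1$. Writing $g^n$ as a product of $c$ commutators gives a
Lefschetz fibration over a surface of genus $c$ with one singular fiber, in
which $n$ parallel copies of each curve are collapsed. Pull it back to a
connected unramified covering of the base of degree $N$. The resulting
fibration $X$ has $N$ singular fibers, $Nm$ critical points, and base genus
$b=N(c-1)+1$.

The $m$ curves cut $\Sigma$ into $m-r+1$ pieces, so each singular fiber has
that many components $C_i$. The fiber is connected and has intersection number
zero with each $C_i$. Hence
$(\sum x_iC_i)^2=-\sum_{i<j}(C_i\cdot C_j)(x_i-x_j)^2$ is negative unless all
the $x_i$ agree, and so $b_2^-(X)\geq N(m-r)$. As $b_1(X)\leq2b+2h$, we have
$$
b_2(X)=\chi(X)-2+2b_1(X)\leq 4h(b-1)+Nm+4h+2 \ .
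$$
Inserting $\sigma=b_2-2b_2^-$ into Proposition~\ref{p:sign} gives
$$
-\frac{10}{3}(h-1)\,b\leq3\sigma(X)+2Nm\leq12h(b-1)-N(m-6r)+12h+6 \ .
$$
Dividing by $N$ and letting $N\to\infty$, we find
$m-6r\leq\frac13(46h-10)(c-1)$.
\end{proof}

\begin{cor}\label{c:old}
The stable commutator length of $g$ is at least
$\frac{3k}{46h-10}>\frac{k}{6(3h-1)}$. Inequality~\eqref{e:corr} always holds,
and~\eqref{e:old} holds if $r=0$, or $n\geq68$, or $c(g^n)\geq6$.
\end{cor}
\begin{proof}
The first claim is immediate. Assuming $u=c(g^n)-1\geq0$ to be finite, the
theorem reads
$$
nk\leq6(3h-1)u+6r-\frac83(h-1)u \ ,
$$
which implies~\eqref{e:corr}. If~\eqref{e:old} fails, then
$u<\frac{9r}{4(h-1)}$. This forces $r>0$, and also $u\leq4$ because
$r\leq h\leq2(h-1)$. Substituting the bound $u<\frac{9r}{4(h-1)}$ into the
theorem gives $nk<\frac{27(3h-1)}{2(h-1)}\,r<68k$, because $r\leq k$.
\end{proof}

Finally, we show that~\eqref{e:old} does need a restriction. The following
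fibration is due to Castorena--Mendes Lopes--Pirola~\cite{CMP}. For further
examples, and the associated factorisations in mapping class groups, see
Catanese--Corvaja--Zannier~\cite{CCZ}.

\begin{ex}\label{ex:CMP}
Let $E$ be an elliptic curve, and $f\colon C\to E$ the covering of degree
four, branched only over $0$, with monodromies $(123)$ and $(234)$ along the
standard generators. Their commutator is a double transposition, so $f$ has
two simple ramification points and $C$ has genus two. The monodromy group
$A_4$ is primitive, so $f$ factors through no non-trivial unramified covering
of $E$, and is surjective on fundamental groups.

The map $C\times C\to E$ given by $(p,p')\mapsto f(p)-f(p')$ has four critical
points, all over $0$ and with local form $z_1^2-z_2^2$. It is surjective on
fundamental groups, so it is a Lefschetz fibration with connected fibers. By
adjunction $2h-2=16$. The vanishing cycles are essential, since $C\times C$
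contains no rational curve. Thus the monodromy $g\in\Gamma_9$ around $0$ is a
product of four right-handed Dehn twists along disjoint essential curves. As a
loop around $0$ is a commutator in $\pi_1(E\setminus\{0\})$, we have $c(g)=1$,
whereas~\eqref{e:old} would give $c(g)>1$.
\end{ex}

\begin{rem}
For a surface bundle $X$ with $h\geq2$ and $b\geq1$, we can apply
Proposition~\ref{p:sign} to both orientations and to coverings of the base.
This gives $\vert\sigma(X)\vert\leq\frac5{18}\chi(X)$. Kotschick~\cite{K1}
obtained the constant $\frac12$ from Seiberg--Witten theory, and a preprint of
Hamenst\"adt~\cite{Ham} states the inequality with the constant $\frac13$. Her
approach also combines differentials on the fibers with a Milnor--Wood
inequality, there for flat circle bundles; we have not used her results. For
recent estimates in the holomorphic case see Ho--Yeung~\cite{HY}.
\end{rem}

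\begin{thebibliography}{99}

\bibitem{BBF} M.~Bestvina, K.~Bromberg and K.~Fujiwara, \emph{Stable
commutator length on mapping class groups}, Ann. Inst. Fourier \textbf{66}
(2016), 871--898.

\bibitem{BK} V.~Braungardt and D.~Kotschick, \emph{Clustering of critical
points in Lefschetz fibrations and the symplectic Szpiro inequality}, Trans.
Amer. Math. Soc. \textbf{355} (2003), 3217--3226.

\bibitem{CMP} A.~Castorena, M.~Mendes Lopes and G.~P.~Pirola,
\emph{Semistable fibrations over an elliptic curve with only one singular
fibre}, arXiv:1707.08671.

\bibitem{CCZ} F.~Catanese, P.~Corvaja and U.~Zannier, \emph{Fibred algebraic
surfaces and commutators in the symplectic group}, arXiv:1906.05806.

\bibitem{EK} H.~Endo and D.~Kotschick, \emph{Bounded cohomology and
non-uniform perfection of mapping class groups}, Invent. Math. \textbf{144}
(2001), 169--175.

\bibitem{GM} F.~P.~Gardiner and H.~Masur, \emph{Extremal length geometry of
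Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991),
209--237.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{4-manifolds and Kirby
calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

\bibitem{Ham} U.~Hamenst\"adt, \emph{Signature of surface bundles and bounded
cohomology}, arXiv:2011.05792.

\bibitem{HY} P.~T.~Ho and S.-K.~Yeung, \emph{The slope of Kodaira
fibrations}, arXiv:2612.28609.

\bibitem{HM} J.~Hubbard and H.~Masur, \emph{Quadratic differentials and
foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem{Kork} M.~Korkmaz, \emph{Stable commutator length of a Dehn twist},
Michigan Math. J. \textbf{52} (2004), 23--31.

\bibitem{KSZ} D.~Korotkin, A.~Sauvaget and P.~Zograf, \emph{Tau functions,
Prym--Tyurin classes and loci of degenerate differentials}, arXiv:1710.01239.

\bibitem{KZ} D.~Korotkin and P.~Zograf, \emph{Tau function and the Prym
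class}, arXiv:1302.0577.

\bibitem{K1} D.~Kotschick, \emph{Signatures, monopoles and mapping class
groups}, Math. Res. Lett. \textbf{5} (1998), 227--234.

\bibitem{K} D.~Kotschick, \emph{Quasi-homomorphisms and stable lengths in
mapping class groups}, Proc. Amer. Math. Soc. \textbf{132} (2004), 3167--3175.
We refer to the version dated August 26, 2003.

\bibitem{Li} T.-J.~Li, \emph{Symplectic Parshin--Arakelov inequality},
Internat. Math. Res. Notices (2000), 941--954.

\bibitem{Mas} H.~Masur, \emph{Interval exchange transformations and measured
foliations}, Ann. of Math. \textbf{115} (1982), 169--200.

\bibitem{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of
nonergodic measured foliations}, Ann. of Math. \textbf{134} (1991), 455--543.

\bibitem{Mat} Y.~Matsumoto, \emph{Lefschetz fibrations of genus two -- a
topological approach}, in Topology and Teichm\"uller spaces, World Scientific,
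1996, 123--148.

\bibitem{Mil} J.~Milnor, \emph{On the existence of a connection with curvature
zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{R} M.~Rees, \emph{An alternative approach to the ergodic theory of
measured foliations on surfaces}, Ergodic Theory Dynam. Systems \textbf{1}
(1981), 461--488.

\bibitem{T} C.~H.~Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten
equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9}
(1996), 845--918.

\bibitem{V} W.~A.~Veech, \emph{Moduli spaces of quadratic differentials},
J. Analyse Math. \textbf{55} (1990), 117--171.

\bibitem{W} J.~W.~Wood, \emph{Bundles with totally disconnected structure
group}, Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
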